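\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[The abstract Jacobian scheme]{The abstract Jacobian scheme of a hyperplane arrangement}
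\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wakefield and Yoshinaga recovered an essential hyperplane arrangement from its Jacobian scheme, embedded in projective space. We prove that in $\CP^n$, $n\geq 3$, the embedding is not needed, which answers a question of theirs. More strongly, any hypersurface in $\CP^n$ whose Jacobian scheme is abstractly isomorphic to that of an arrangement of at least three hyperplanes is projectively equivalent to that arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex vector space $V$ of dimension $\ell\geq 3$, and write $S=\CC[z_1,\ldots,z_\ell]$ for its ring of polynomial functions. A nonconstant homogeneous polynomial $f\in S$ has a Jacobian ideal and a Jacobian scheme,
$$
J(f)=\left(\frac{\dd f}{\dd z_1},\ldots,\frac{\dd f}{\dd z_\ell}\right),
\qquad
\Sigma(f)=\Proj S/J(f)\subset\CP^{\ell-1}.
$$
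Isomorphisms of schemes will be over $\CC$, and points will be closed points. We write $\ol{X}\subset\CP^{\ell-1}$ for the projectivization of a subspace $X\subset V$.

By an arrangement we mean a finite set $\A$ of hyperplanes $H=\ker\alpha_H$ through the origin of $V$. Its defining polynomial is $\prod_{H\in\A}\alpha_H$. Its rank is the codimension of $\bigcap_{H\in\A}H$, and it is essential if the rank is $\ell$. Let $L_2(\A)$ be the set of intersections of two distinct members of $\A$. For $X\in L_2(\A)$, let $\A_X$ be the set of members containing $X$, so that the M\"obius function has the value $\mu(X)=|\A_X|-1$. The singular locus of $\A$ is the reduced scheme
$$
Z(\A)=\bigcup_{X\in L_2(\A)}\ol{X}.
$$

Wakefield and Yoshinaga \cite[Theorem 1.1]{WY} proved that two essential arrangements coincide if their Jacobian schemes are equal as closed subschemes of $\CP^{\ell-1}$. They observed that the embedding is needed for $\ell=3$: five general lines have moduli, while their Jacobian scheme always consists of ten reduced points. They left open whether inequivalent arrangements can have isomorphic Jacobian schemes in higher dimension \cite[Example 4.3]{WY}. Our main result shows that they cannot, and that the isomorphism class of the scheme singles out the arrangement among all hypersurfaces.

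\begin{theorem}\label{main}
Let $\ell\geq 4$, let $\A$ be an arrangement of at least three hyperplanes in $V$, and let $Q=\prod_{H\in\A}\alpha_H^{a_H}$ with all $a_H\geq 1$. Let $f\in S$ be any nonconstant homogeneous polynomial.
\begin{enumerate}
\item The schemes $\Sigma(f)$ and $\Sigma(Q)$ are isomorphic if and only if $f=Q\circ g$ for some $g\in\GL(V)$.
\item Suppose that $\A$ has rank at least $3$. Then $\Sigma(f)=\Sigma(Q)$ as closed subschemes of $\CP^{\ell-1}$ if and only if $f=cQ$ for some $c\in\CC^*$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the degree or the factors of $f$. The arrangement need not be essential, and it may carry multiplicities. None of the numerical bounds in the theorem can be lowered (Proposition \ref{plane} and Example \ref{ex:two}).

When both hypersurfaces are known to be arrangements, much less than the Jacobian scheme is needed. This is the content of the next result, which is also one half of the proof of Theorem \ref{main}.

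\begin{theorem}\label{rigid}
Let $\ell\geq 4$, let $\A$ and $\B$ be arrangements in $V$ with $\A$ of rank at least $3$, and let $\varphi\colon Z(\A)\to Z(\B)$ be an isomorphism of schemes.
\begin{enumerate}
\item There is $g\in\GL(V)$ such that $\varphi(\ol{X})=\ol{gX}$ for all $X\in L_2(\A)$.
\item If $\A$ is essential, then $g$ can be chosen to induce $\varphi$, unless $\ell=4$ and $\A$ is defined in suitable coordinates by a polynomial $z_1z_2\,q(z_3,z_4)$.
\item If $\varphi$ preserves the values of $\mu$ on the components, then $g\A=\B$ for every $g$ as in \textup{(1)}.
\end{enumerate}
\end{theorem}

The theorem of \cite{WY} was motivated by the Torelli theorems of Dolgachev and Kapranov \cite{DK} and Dolgachev \cite{D}, which recover suitable arrangements from sheaves of logarithmic forms. Faenzi, Matei and Vall\`es \cite{FMV} later characterized the arrangements that are recovered from Dolgachev's sheaf as its unstable hyperplanes. The saturations of the Jacobian ideal of an arrangement are studied in \cite{DST}, and its radical and top-dimensional part in \cite{MNS}. For a general form $f$, Donagi \cite[Proposition 1.1]{Dn} showed that $J(f)$ determines $f$ up to a linear change of coordinates, and Ueda and Yoshinaga \cite{UY} and Wang \cite{W} investigated when it determines $f$ up to a scalar. All of these works use data on the ambient space. In particular, the ideal $J(f)$ displays the degree of $f$, which is not part of our data.

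The proof of Theorem \ref{main} has three steps. First, the local rings of $\Sigma(f)$ force the hypersurface $\{f=0\}$ to be formally an arrangement at each point. This step is a known case of the local theory of Mather and Yau \cite{MY} and Gaffney and Hauser \cite{GH}; see Epure and Schulze \cite{ES}. Second, a theorem of Fulton and Hansen \cite{FH} shows that the components of the hypersurface are smooth, and their pairwise intersections show that they are hyperplanes. Third, we recover the embedding of $Z(\A)$ from the abstract scheme. Once the embedding is known, the counting lemma of Wakefield and Yoshinaga identifies the hyperplanes.

\section{Local rings of $\Sigma(Q)$}\label{sec:local}

In this section we show that $\Sigma(Q)$ determines the formal type of each singularity of the hypersurface. Put $n=\ell-1$, $P=\CC[x_1,\ldots,x_n]$ and $R=\CC[[x_1,\ldots,x_n]]$, and let $\mm$ be the maximal ideal of $R$. For $h\in R$, let $h_k$ be its homogeneous part of degree $k$, and set
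$$
T(h)=(h,\dd_1h,\ldots,\dd_nh)\subset R.
$$
This ideal does not change when $h$ is multiplied by a unit, and $T(\sigma h)=\sigma T(h)$ for every $\CC$-algebra automorphism $\sigma$ of $R$. For an ideal $I\subset R$, let $\ini(I)\subset P$ be the ideal spanned by the initial (lowest degree) forms of the elements of $I$. The associated graded ring of $R/I$ is $P/\ini(I)$.

We begin with Donagi's lemma \cite[Proposition 1.1]{Dn}. We recall its proof to make clear that the forms may be singular or nonreduced.

\begin{lemma}\label{donagi}
Two forms $q_0,q_1\in P$ of degree $m\geq 2$ with the same Jacobian ideal $J\subset P$ differ by a linear change of coordinates.
\end{lemma}

\begin{proof}
The partial derivatives of $q_t=(1-t)q_0+tq_1$ lie in $J_{m-1}$, and they span it for $t$ outside a finite subset of $\CC\setminus\{0,1\}$. Choose a smooth path $t(s)$, $0\leq s\leq 1$, from $0$ to $1$ avoiding this subset. Along the path the forms $x_j\dd_iq_{t(s)}$ span $J_m$, which contains $q_1-q_0$ by Euler's formula. Hence there is a continuous matrix function $M(s)$ with
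$$
\frac{d}{ds}q_{t(s)}+\sum_{i,j}M_{ij}(s)\,x_j\dd_iq_{t(s)}=0.
$$
Let $\gamma(s)\in\GL_n(\CC)$ solve $\gamma'=M\gamma$ with $\gamma(0)=1$. Then $q_{t(s)}(\gamma(s)x)$ is independent of $s$, so $q_1\circ\gamma(1)=q_0$.
\end{proof}

For convergent power series, the next lemma follows from \cite[Theorems 3.4 and 4.6]{ES}. The formal version has a short direct proof.

\begin{lemma}\label{formal}
Let $q\in P$ be a nonzero form of degree $m\geq 2$, and let $h\in R$. Suppose that $R/T(h)\cong R/T(q)$ as $\CC$-algebras. Then the initial form of $h$ is linearly equivalent to $q$, and some automorphism of $R$ takes $h$ to $q$.
\end{lemma}

\begin{proof}
Passing to associated graded rings gives a graded isomorphism $P/\ini(T(h))\cong P/J(q)$. Two linear surjections from $P_1$ onto the same vector space differ by an element of $\GL(P_1)$. So after a linear change of coordinates in $q$ we may assume that $\ini(T(h))=J(q)$.

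In particular $h\neq0$ and $h\in\mm$. If $h$ has order $e$, then $\ini(T(h))$ begins in degree $e-1$, where it is spanned by the partial derivatives of $h_e$. Since $J(q)$ is generated in degree $m-1$, we obtain $e=m$ and
\begin{equation}\label{eq:ini}
\ini(T(h))=J(q)=J(h_m).
\end{equation}
By Lemma \ref{donagi}, $h_m$ is linearly equivalent to $q$.

It remains to remove the higher terms. Suppose that $h=h_m+h_k+h_{k+1}+\cdots$ with $k>m$ and $h_k\neq 0$. The element
$$
\sum_i x_i\dd_ih-mh=(k-m)h_k+\cdots
$$
belongs to $T(h)$. By \eqref{eq:ini} we can therefore write $h_k=\sum_i u_i\,\dd_ih_m$ with forms $u_i$ of degree $k-m+1\geq 2$. The automorphism $\sigma\colon x_i\mapsto x_i-u_i$ satisfies $\sigma h\equiv h_m \bmod \mm^{k+1}$, because $2k-m\geq k+1$. It does not change initial forms, so \eqref{eq:ini} also holds for $\sigma h$, and we can repeat the step. As $\sigma$ is the identity modulo $\mm^{k-m+1}$, the successive compositions converge to an automorphism taking $h$ to $h_m$.
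\end{proof}

Now let $Q=\prod_{H\in\A}\alpha_H^{a_H}$. For $p\in\CP^n$ put
$$
\A_p=\{H\in\A\mid p\in\ol{H}\},\qquad Q_p=\prod_{H\in\A_p}\alpha_H^{a_H}.
$$
In affine coordinates centered at $p$, the polynomial $Q_p$ is homogeneous, and it differs from $Q$ by a unit of $R$. It has degree at least two exactly when $p\in\Sigma(Q)$. Thus the support of $\Sigma(Q)$ is the union of $Z(\A)$ and the hyperplanes $\ol{H}$ with $a_H\geq2$.

\begin{lemma}\label{local}
Let $\varphi\colon\Sigma(Q)\to\Sigma(f)$ be an isomorphism, and let $p\in\Sigma(Q)$. Let $h$ be the dehomogenization of $f$ in affine coordinates centered at $\varphi(p)$. Then the initial form of $h$ is linearly equivalent to $Q_p$, and some automorphism of $R$ takes $h$ to $Q_p$.
\end{lemma}

\begin{proof}
By Euler's formula, the complete local rings of $\Sigma(Q)$ at $p$ and of $\Sigma(f)$ at $\varphi(p)$ are $R/T(Q_p)$ and $R/T(h)$. Apply Lemma \ref{formal}.
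\end{proof}

\section{Hypersurfaces with the Jacobian scheme of an arrangement}\label{sec:global}

In this section we prove that $f$ is a product of linear forms. We assume that $n=\ell-1\geq3$ and $|\A|\geq 3$, and we fix an isomorphism $\varphi\colon\Sigma(Q)\to\Sigma(f)$. Let $D\subset\CP^n$ be the reduced hypersurface $\{f=0\}$, let $D_1,\ldots,D_r$ be its irreducible components, and let $W$ be its singular locus with the reduced structure.

The points of $D$ outside $\Sigma(f)$ are smooth. So by Lemma \ref{local}, at each of its points $D$ is formally a union of hyperplanes, and it has $|\A_p|$ branches at $\varphi(p)$. The closed subsets $Z(\A)\subset\Sigma(Q)$ and $W\subset\Sigma(f)$ both consist of the points with at least two branches. Hence $\varphi$ induces an isomorphism of reduced schemes
\begin{equation}\label{eq:ZW}
Z(\A)\cong W.
\end{equation}

We use the following theorem of Fulton and Hansen \cite{FH}, \cite[Theorem 3.4.1]{L}: \emph{if $Y$ is an irreducible projective variety and $2\dim Y>n$, then every unramified morphism $Y\to\CP^n$ is a closed embedding.}

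\begin{lemma}\label{smooth}
The hypersurfaces $D_i$ are smooth, any two of them meet transversally, and $r\geq3$.
\end{lemma}

\begin{proof}
Normalization commutes with completion, and the normalization of a union of hyperplanes is their disjoint union. Therefore the normalization $\wt{D}_i$ of $D_i$ is smooth, and the map $\wt{D}_i\to\CP^n$ has injective differential everywhere. Since $2(n-1)>n$, this map is a closed embedding. So $D_i$ is smooth.

At a common point, $D_i$ and $D_j$ are different branches of $D$. They correspond to different hyperplanes of the formal model, so their tangent spaces differ. Finally, three members of $\A$ have a common point $p$ in $\CP^n$. Then $D$ has at least three branches at $\varphi(p)$, and each $D_i$ contributes at most one.
\end{proof}

\begin{lemma}\label{linear}
Every $D_i$ is a hyperplane.
\end{lemma}

\begin{proof}
Put $d_i=\deg D_i$. For $i\neq j$, the scheme $Y_{ij}=D_i\cap D_j$ is a smooth complete intersection of dimension $n-2\geq1$. It is connected, hence irreducible. Since $W$ is the union of the $Y_{ij}$, each of them is an irreducible component of $W$. By \eqref{eq:ZW} we get $Y_{ij}\cong\CP^{n-2}$.

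Suppose first that $n\geq4$. The line bundle $\OO_{Y_{ij}}(1)$ corresponds to $\OO_{\CP^{n-2}}(e)$ for some $e\geq1$, and $d_id_j=e^{n-2}$. A complete intersection of positive dimension is linearly normal, so
$$
\binom{n-2+e}{e}=\dim H^0(Y_{ij},\OO(1))\leq n+1.
$$
For $e\geq2$ the left side is at least $\binom{n}{2}>n+1$. Hence $e=1$ and $d_i=d_j=1$.

Suppose now that $n=3$. Adjunction gives $d_id_j(d_i+d_j-4)=-2$, so $d_i+d_j\leq3$ for all $i\neq j$. If $d_1\geq2$, then $d_1=2$ and $d_2=d_3=1$. In that case $Y_{12}$ and $Y_{13}$ are smooth conics in different planes, so they are different components of $W$. Their scheme-theoretic intersection is the intersection of the quadric $D_1$ with the line $D_2\cap D_3$, and so it contains a subscheme of length two. But two different components of $Z(\A)$ are lines, which meet in at most one reduced point. This contradicts \eqref{eq:ZW}.
\end{proof}

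\section{Isomorphisms between singular loci}\label{sec:rigid}

This section contains the proof of Theorem \ref{rigid}. We first show that linear maps on hyperplanes can be glued.

\begin{lemma}\label{glue}
Let $\C$ be an arrangement of rank at least $3$ in a vector space $U$ of dimension at least $4$. For each $H\in\C$ let $G_H\colon H\to V$ be an injective linear map. Suppose that $G_H$ and $G_K$ induce the same map on $\ol{H\cap K}$ for all $H,K\in\C$. Then there is a linear map $G\colon U\to V$ whose restriction to each $H\in\C$ is a nonzero multiple of $G_H$.
\end{lemma}

\begin{proof}
The maps $G_H$ and $G_K$ are proportional on $H\cap K$. Fix $H_1\in\C$, and rescale each $G_H$ so that it agrees with $G_{H_1}$ on $H\cap H_1$. Then $G_H$ and $G_K$ agree on $H\cap K\cap H_1\neq0$, and hence on all of $H\cap K$.

Choose $H_2,H_3\in\C$ such that $H_1\cap H_2\cap H_3$ has codimension three. Let $G$ be the linear map on $U=H_1+H_2$ extending $G_{H_1}$ and $G_{H_2}$. If $H\in\C$ does not contain $H_1\cap H_2$, then $H=(H\cap H_1)+(H\cap H_2)$, so $G$ extends $G_H$. In particular $G$ extends $G_{H_3}$. If $H\neq H_1$ contains $H_1\cap H_2$, then it does not contain $H_1\cap H_3$, and the same argument applies with $H_3$ in place of $H_2$.
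\end{proof}

When $\ell=4$, the restriction of $\A$ to a hyperplane lives in a three-dimensional space, where Lemma \ref{glue} is not available. As a substitute we adapt the classical argument that a smooth plane curve of degree at least four has only one plane model (cf.\ \cite[Appendix A]{ACGH}).

\begin{lemma}\label{curves}
Let $C,C'\subset\CP^2$ be reduced unions of $k\geq4$ lines. Every isomorphism $\psi\colon C\to C'$ is induced by a projective transformation.
\end{lemma}

\begin{proof}
For $j<k$, the sections of $\OO_C(j)$ are exactly the forms of degree $j$, and the same is true for $C'$. The dualizing sheaf of $C$ is $\OO_C(k-3)$, so $\psi^*\OO_{C'}(k-3)\cong\OO_C(k-3)$. Hence a finite set $\Gamma\subset C$ imposes independent conditions on forms of degree $k-3$ if and only if $\psi(\Gamma)$ does.

A set $\Gamma$ of $k-1$ points fails to impose independent conditions exactly when it is collinear. Indeed, the forms of degree $k-3$ on a line span a space of dimension $k-2$. Conversely, let $\Gamma$ be noncollinear and let $p\in\Gamma$. Take a line through two other points of $\Gamma$ that misses $p$, together with one line missing $p$ through each of the remaining $k-4$ points. This curve of degree $k-3$ contains $\Gamma\setminus\{p\}$ but not $p$.

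Let $\Lambda$ be a line meeting $C$ in $k$ distinct points. These are smooth points, one on each component, and the same holds for their images in $C'$. Any $k-1$ of the images are collinear. Since $k-2\geq2$, all $k$ of them lie on one line $\Lambda'$. This line is not a component of $C'$, so it cuts out on $C'$ the reduced divisor $\psi(\Lambda\cap C)$. Therefore $\psi^*\OO_{C'}(1)\cong\OO_C(1)$. Both embeddings are given by complete linear systems, and the lemma follows.
\end{proof}

Now let $\varphi\colon Z(\A)\to Z(\B)$ be as in Theorem \ref{rigid}. It matches the irreducible components, so it gives a bijection $X\mapsto X'$ from $L_2(\A)$ to $L_2(\B)$. Each map $\ol{X}\to\ol{X'}$ is an isomorphism of projective spaces, and is therefore induced by a linear isomorphism $X\to X'$. As $\varphi$ is bijective,
\begin{equation}\label{eq:dim}
\dim(X'\cap Y')=\dim(X\cap Y)\qquad\text{for all }X,Y\in L_2(\A).
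\end{equation}
For $H\in\A$ put $\A^H=\{X\in L_2(\A)\mid X\subset H\}$. If $\A$ is essential, then $\A^H$ is an essential arrangement in $H$. We call $H$ \emph{good} if $\ell\geq5$ or $|\A^H|\geq4$.

\begin{lemma}\label{good}
If $\A$ is essential and $H\in\A$ is good, then there is an injective linear map $G_H\colon H\to V$ that induces $\varphi$ on $\ol{X}$ for every $X\in\A^H$.
\end{lemma}

\begin{proof}
If $\ell\geq5$, apply Lemma \ref{glue} to the arrangement $\A^H$ in $U=H$. The image of the resulting map contains two different subspaces $X'$ of dimension $\ell-2$, so the map is injective.

If $\ell=4$, the lines $\ol{X}$ with $X\in\A^H$ meet pairwise and have no common point. The same is then true of the lines $\ol{X'}$, which consequently lie in a plane. Now apply Lemma \ref{curves}.
\end{proof}

The last ingredient is \cite[Lemma 4.1]{WY}. It is stated there for essential arrangements, but the proof, which we repeat, only uses the rank.

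\begin{lemma}[Wakefield--Yoshinaga]\label{count}
Let $\A$ have rank at least $3$. For a hyperplane $K\subset V$ put
$$
\mu_\A(K)=\sum_{X\in L_2(\A),\ X\subset K}\mu(X).
$$
Then $\mu_\A(K)\leq|\A|-1$, with equality if and only if $K\in\A$. In particular, the set $L_2(\A)$ and the function $\mu$ on it determine $\A$.
\end{lemma}

\begin{proof}
If $K\in\A$, the sets $\A_X\setminus\{K\}$ with $X\subset K$ partition $\A\setminus\{K\}$. If $K\notin\A$, the sets $\A_X$ with $X\subset K$ are pairwise disjoint, and by the rank assumption none of them is all of $\A$. This gives $\mu_\A(K)\leq|\A|-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose first that $\A$ is not essential, and choose a one-dimensional subspace $p\subset V$ lying in all of its hyperplanes. Then $p'=\varphi(p)$ lies in every $X'$. The Zariski tangent spaces of $Z(\A)$ at $p$ and of $Z(\B)$ at $p'$ can be viewed as subspaces of $V/p$ and $V/p'$. The differential of $\varphi$ is an isomorphism between them that takes $X/p$ onto $X'/p'$. Extend it to an isomorphism $V/p\to V/p'$, and lift this to $g\in\GL(V)$ with $gp=p'$. Then $gX=X'$ for all $X$, which proves (1) in this case.

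Now let $\A$ be essential. There are $X,Y\in L_2(\A)$ with $X\cap Y$ of codimension four, and then $X'+Y'=V$ by \eqref{eq:dim}. So any linear map $G\colon V\to V$ that takes every $X$ onto $X'$ is automatically invertible.

Assume that at most one hyperplane of $\A$ is not good. Then the good hyperplanes form an arrangement of rank at least $\ell-1\geq3$, and every $X\in L_2(\A)$ lies in one of them. For good $H\neq K$, the maps $G_H$ and $G_K$ of Lemma \ref{good} both induce $\varphi$ on $\ol{H\cap K}$. By Lemma \ref{glue} there is a linear map $G\colon V\to V$ inducing $\varphi$ on every $\ol{X}$. This proves (1) and (2) in this case.

Assume instead that at least two hyperplanes are not good, so that $\ell=4$. Let $H_0$ be one of them. Since $\A^{H_0}$ is essential and has three members, we can choose coordinates such that $H_0=\{z_4=0\}$ and $\A^{H_0}$ consists of the subspaces $\{z_i=z_4=0\}$, $i=1,2,3$. Every other member of $\A$ then has the form $H=\{z_i=cz_4\}$. Let $t_i\geq1$ be the number of members of this form with index $i$. Such a member satisfies
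$$
|\A^H|=1+t_j+t_k,\qquad \{i,j,k\}=\{1,2,3\}.
$$
One of them is not good, so we may assume that $t_1=t_2=1$. After adding multiples of $z_4$ to $z_1$ and $z_2$, the defining polynomial becomes $z_1z_2\,q(z_3,z_4)$ with $\deg q\geq2$. This is the case excluded in (2), and we must still prove (1) for it. Let $e_1,\ldots,e_4$ be the standard basis.

If $\deg q=2$, we may assume that $q=z_3z_4$. Let $Ge_i$ be a vector representing $\varphi([e_i])$. Each $X\in L_2(\A)$ is spanned by two of the $e_i$, so $GX=X'$.

If $\deg q\geq3$, then $H_1=\{z_1=0\}$ and $H_2=\{z_2=0\}$ are good. After rescaling, $G_{H_1}$ and $G_{H_2}$ agree on $H_1\cap H_2$, so they extend to a linear map $G\colon V\to V$. It takes $X$ onto $X'$ whenever $X$ lies in $H_1$ or $H_2$. The only other element of $L_2(\A)$ is $X_0=\langle e_1,e_2\rangle$. The vector $e_1$ lies in a member of $\A^{H_2}$, and $e_2$ lies in a member of $\A^{H_1}$. Hence $Ge_1$ and $Ge_2$ represent the distinct points $\varphi([e_1])$ and $\varphi([e_2])$ of $\ol{X_0'}$, and $GX_0=X_0'$. This completes the proof of (1).

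Under the hypothesis of (3), the arrangements $g\A$ and $\B$ have the same set $L_2$ with the same function $\mu$. This set has more than one element, so both have rank at least $3$. By Lemma \ref{count} they are equal.
\end{proof}

\section{Reconstruction from the abstract Jacobian scheme}\label{sec:proof}

We now combine the previous sections to prove Theorem \ref{main}, and then examine its hypotheses.

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' statements are clear. For the converses, let $\varphi\colon\Sigma(Q)\to\Sigma(f)$ be an isomorphism, taken to be the identity in case (2). By Lemma \ref{linear}, there is an arrangement $\B$ such that $f$ is a constant multiple of $\prod_{K\in\B}\beta_K^{b_K}$, where $K=\ker\beta_K$ and $b_K\geq1$. By \eqref{eq:ZW}, $\varphi$ induces an isomorphism $Z(\A)\to Z(\B)$.

Suppose that $\A$ has rank $2$, and let $p\in Z(\A)$. Then $Z(\A)$ is irreducible, hence so is $Z(\B)$, and all members of $\B$ pass through $p'=\varphi(p)$. Thus $Q=Q_p$ is a form on $V/p$, and $f$ is a form on $V/p'$ that equals its own initial form at $p'$. By Lemma \ref{local} these forms are linearly equivalent. Lifting the equivalence to $V$ proves (1) in this case.

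Suppose that $\A$ has rank at least $3$. Choose $g\in\GL(V)$ with $\varphi(\ol{X})=\ol{gX}$ for all $X\in L_2(\A)$. In case (1) it exists by Theorem \ref{rigid}(1), and in case (2) we take $g=1$. Let $p\in\ol{X}$ be a point on no other component of $Z(\A)$. Then $\varphi(p)$ lies on no component of $Z(\B)$ other than $\ol{gX}$, so $\A_p=\A_X$ and $\B_{\varphi(p)}=\B_{gX}$. Lemma \ref{local} gives $|\A_X|=|\B_{gX}|$. Hence $g\A=\B$ by Theorem \ref{rigid}(3).

It remains to compare the exponents. If $a_H\geq2$, then $\ol{H}$ is a component of $\Sigma(Q)$ of dimension $\ell-2$, so $\varphi(\ol{H})=\ol{K}$ for some $K\in\B$. The hyperplane $K$ contains $gX$ for every $X\in\A^H$. There are at least two such $X$, so $K=gH$. Lemma \ref{local}, applied at a point of $\ol{H}\setminus Z(\A)$, gives $b_{gH}=a_H$. The same argument for $\varphi^{-1}$ gives this equality when $b_{gH}\geq2$. In the remaining case both exponents are $1$. Therefore $f\circ g=cQ$ for some $c\in\CC^*$. This proves (2), and (1) follows by absorbing $c$ into $g$.
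\end{proof}

Let $\Sigma^{\mathrm{top}}(\A)$ be the scheme defined by the intersection of the minimal primary components of the Jacobian ideal of the defining polynomial of $\A$. This is the top-dimensional part studied in \cite{MNS}.

\begin{corollary}\label{top}
Let $\ell\geq4$, and let $\A$ and $\B$ be arrangements of rank at least $3$ in $V$. If $\Sigma^{\mathrm{top}}(\A)$ and $\Sigma^{\mathrm{top}}(\B)$ are isomorphic schemes, then $g\A=\B$ for some $g\in\GL(V)$.
\end{corollary}

\begin{proof}
The reduction of $\Sigma^{\mathrm{top}}(\A)$ is $Z(\A)$, and its local ring at the generic point of $\ol{X}$ has length $\mu(X)^2$ \cite[Lemma 2.1 and Remark 2.3]{WY}. So an isomorphism preserves $\mu$, and Theorem \ref{rigid} applies.
\end{proof}

For $\ell=3$, part (1) of Theorem \ref{main} fails by the example of five general lines. Part (2) fails as well, but it becomes true under a bound on the degree. With this bound it again extends the theorem of \cite{WY} from arrangements to arbitrary curves.

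\begin{proposition}\label{plane}
Let $\ell=3$, and let $Q$ be the defining polynomial of an essential arrangement $\A$ of $N$ lines.
\begin{enumerate}
\item If $f$ is a nonconstant form of degree $d\leq N$ with $\Sigma(f)=\Sigma(Q)$, then $f=cQ$ for some $c\in\CC^*$.
\item For every sufficiently large $d$ there is a form $f$ of degree $d$ with $\Sigma(f)=\Sigma(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\Sigma(f)$ is finite, the curve $\{f=0\}$ is reduced. By Lemma \ref{local} it has an ordinary $|\A_p|$-fold point at each $p\in Z(\A)$, and it has no other singularities. Its total $\delta$-invariant is therefore $\sum_p\binom{|\A_p|}{2}=\binom{N}{2}$. If it has $r$ irreducible components, the genus formula gives
$$
\binom{N}{2}\leq\binom{d-1}{2}+r-1\leq\binom{d}{2}.
$$
So $r=d=N$, and the curve is a union of lines. It has the same multiple points as $\A$, with the same multiplicities, and Lemma \ref{count} shows that it equals $\A$.

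(2) Choose $e$ such that $\mm^e\subset\mm T(Q_p)$ at every $p\in Z(\A)$. Let $\I$ be the ideal sheaf of the $(e+1)$-fold fat points supported on $Z(\A)$, and let $d\geq N$ be so large that $\I(d)$ is globally generated. Take a linear form $\lambda$ that vanishes at no point of $Z(\A)$, and put $f=\lambda^{d-N}Q+h$ with $h\in H^0(\I(d))$ general. By Bertini's theorem, $\Sigma(f)$ has no points outside $Z(\A)$. At $p\in Z(\A)$, in the chart $\lambda=1$, both $h$ and its partial derivatives lie in $\mm T(Q_p)$. Hence $T(f)+\mm T(Q_p)=T(Q_p)$, and $T(f)=T(Q_p)$ by Nakayama's lemma.
\end{proof}

\begin{example}\label{ex:two}
Theorem \ref{main}(1) does not extend to two hyperplanes. For $\ell=4$, the Jacobian scheme of $z_4(z_1^2+z_2^2+z_3^2+z_4^2)$ is a smooth conic, which is isomorphic to the line $\Sigma(z_1z_2)$. Theorem \ref{main}(2) does not extend to rank two in any dimension, since $z_1^3+z_2^3$ and $z_1^3+2z_2^3$ define different arrangements with the same Jacobian ideal.
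\end{example}

\begin{example}
Corollary \ref{top} does not extend to arbitrary hypersurfaces, so the embedded components are needed in Theorem \ref{main}. Let $\ell=4$ and
$$
f=\sum_{i<j<k}(z_iz_jz_k)^2=(z_1z_2z_3z_4)^2\sum_i z_i^{-2}.
$$
Away from the coordinate planes, the surface $\{f=0\}$ is isomorphic to an open subset of a smooth quadric. It meets the coordinate planes exactly in the six edges of the coordinate tetrahedron. At the generic point of the edge $z_i=z_j=0$, the ideal $J(f)$ is generated by $z_i$ and $z_j$. So the top-dimensional part of $\Sigma(f)$ is the reduced union of the edges, which is $\Sigma(z_1z_2z_3z_4)$.
\end{example}

\begin{example}
The hypothesis on $\mu$ in Theorem \ref{rigid}(3) is needed for every $\ell$, as was shown for $\ell=3$ in \cite[Example 4.2]{WY}. Indeed, the polynomials $Q=\prod_{i<\ell}(z_i^2-z_\ell^2)$ and $z_\ell Q$ define essential arrangements of different sizes with the same singular locus.
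\end{example}

\begin{example}
The exception in Theorem \ref{rigid}(2) occurs for every essential arrangement defined by $z_1z_2\,q(z_3,z_4)$. Let $\Lambda$ be the line $z_3=z_4=0$, and let $Z'$ be the union of the other lines of $Z(\A)$. Then $Z'$ lies in $\{z_1z_2=0\}$, and the scheme $\Lambda\cap Z'$ consists of two reduced points. A nontrivial automorphism of $\Lambda$ fixing these points therefore glues with the identity of $Z'$ to an automorphism of $Z(\A)$. This automorphism is not linear, because a projective transformation fixing $Z'$ pointwise fixes the planes $z_1=0$ and $z_2=0$ pointwise, and so is the identity.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\emph{Geometry of algebraic curves, Vol. I}, Springer, New York, 1985.

\bibitem{DST}
M. DiPasquale, J. Sidman and W. Traves,
\emph{Geometric aspects of the Jacobian of a hyperplane arrangement}, arXiv:2209.04929.

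\bibitem{D}
I. Dolgachev,
\emph{Logarithmic sheaves attached to arrangements of hyperplanes}, J. Math. Kyoto Univ. \textbf{47} (2007), 35--64.

\bibitem{DK}
I. Dolgachev and M. Kapranov,
\emph{Arrangements of hyperplanes and vector bundles on $\mathbf{P}^n$}, Duke Math. J. \textbf{71} (1993), 633--664.

\bibitem{Dn}
R. Donagi,
\emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem{ES}
R. Epure and M. Schulze,
\emph{Hypersurface singularities with monomial Jacobian ideal}, arXiv:2101.04069.

\bibitem{FMV}
D. Faenzi, D. Matei and J. Vall\`es,
\emph{Hyperplane arrangements of Torelli type}, Compositio Math. \textbf{149} (2013), 309--332.

\bibitem{FH}
W. Fulton and J. Hansen,
\emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. (2) \textbf{110} (1979), 159--166.

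\bibitem{GH}
T. Gaffney and H. Hauser,
\emph{Characterizing singularities of varieties and of mappings}, Invent. Math. \textbf{81} (1985), 427--447.

\bibitem{L}
R. Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem{MY}
J. Mather and S. S.-T. Yau,
\emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. \textbf{69} (1982), 243--251.

\bibitem{MNS}
J. Migliore, U. Nagel and H. Schenck,
\emph{Schemes supported on the singular locus of a hyperplane arrangement in $\mathbb{P}^n$}, arXiv:1908.03939.

\bibitem{UY}
K. Ueda and M. Yoshinaga,
\emph{Logarithmic vector fields along smooth divisors in projective spaces}, arXiv:0802.2133.

\bibitem{WY}
M. Wakefield and M. Yoshinaga,
\emph{The Jacobian ideal of a hyperplane arrangement}, Math. Res. Lett. \textbf{15} (2008), 795--799. Numbering as in arXiv:0707.2672.

\bibitem{W}
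Z. Wang,
\emph{On homogeneous polynomials determined by their Jacobian ideal}, arXiv:1402.3810.

\end{thebibliography}

\end{document}
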